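# The Harish-Chandra theorem for two-parameter quantum groups by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hu–Wang theorem on the centre of $U_{r,s}(\mathfrak g)$ and of its weight-lattice form. Central elements are obtained as class sums are in a group algebra, by averaging a group-like element under the adjoint action. One trace computation gives their Harish-Chandra images, and one grading handles both lattices and both parities of the rank. The proof uses no Hopf pairing, Rosso form, $R$-matrix or Shapovalov determinant, and no result on the centre of $U_q(\mathfrak g)$. In odd rank it gives the whole centre.

## 1. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$. We use the usual notation $\alpha_i,\varpi_i,\rho,Q,\Lambda,\Lambda^+$. The Weyl group is $W$, with simple reflections $\sigma_i$. Short roots have $(\alpha,\alpha)=2$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $\lambda_i=(\lambda,\alpha_i^\vee)$.

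Number the simple roots as in [HW]. The *Euler form* is the bilinear form with
$$\langle\alpha_i,\alpha_j\rangle=(\alpha_i,\alpha_j)\ \ (i<j),\qquad \langle\alpha_i,\alpha_i\rangle=d_i,\qquad \langle\alpha_i,\alpha_j\rangle=0\ \ (i>j),$$
except that $\langle\alpha_{n-1},\alpha_n\rangle=-1$ and $\langle\alpha_n,\alpha_{n-1}\rangle=1$ in type $D_n$. Thus $\langle\lambda,\mu\rangle+\langle\mu,\lambda\rangle=(\lambda,\mu)$. Put
$$\{\lambda,\mu\}=\langle\lambda,\mu\rangle-\langle\mu,\lambda\rangle,\qquad N=\{\kappa\in\Lambda:\{\Lambda,\kappa\}=0\}.$$

Let $r,s$ be indeterminates and $p=s/r$. Let $\mathbb K$ be a field containing $\mathbb Q(r^{1/m^2},s^{1/m^2})$, where $m\ge1$ and $m\Lambda\subseteq Q$. Let $T\cong\Lambda\times\Lambda$ be the group of symbols $\omega'_\eta\omega_\phi$, and write $\omega_i=\omega_{\alpha_i}$, $\omega'_i=\omega'_{\alpha_i}$. Each $\nu\in\Lambda$ defines an algebra homomorphism $\mathbb K[T]\to\mathbb K$, $h\mapsto h(\nu)$, by
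$$\omega_\phi(\nu)=r^{\langle\nu,\phi\rangle}s^{-\langle\phi,\nu\rangle},\qquad \omega'_\eta(\nu)=r^{-\langle\eta,\nu\rangle}s^{\langle\nu,\eta\rangle}.$$

The Hopf algebra $\breve U=\breve U_{r,s}(\mathfrak g)$ is generated by the group $T$ of group-like elements and by $e_i,f_i$, with
$$\Delta e_i=e_i\otimes1+\omega_i\otimes e_i,\qquad \Delta f_i=1\otimes f_i+f_i\otimes\omega_i'.$$
Write $\operatorname{ad}(x)u=\sum x_{(1)}uS(x_{(2)})$ and $\operatorname{ad}_r(x)u=\sum S(x_{(1)})ux_{(2)}$. The relations, for $g\in T$, are
$$ge_ig^{-1}=g(\alpha_i)e_i,\qquad gf_ig^{-1}=g(-\alpha_i)f_i,\qquad [e_i,f_j]=\delta_{ij}\frac{\omega_i-\omega_i'}{r^{d_i}-s^{d_i}},$$
$$\operatorname{ad}(e_i)^{1-(\alpha_j,\alpha_i^\vee)}e_j=0=\operatorname{ad}_r(f_i)^{1-(\alpha_j,\alpha_i^\vee)}f_j\qquad(i\ne j).$$

The algebra $U=U_{r,s}(\mathfrak g)$ is defined in the same way with $T_Q=\{\omega'_\eta\omega_\phi:\eta,\phi\in Q\}$ in place of $T$. It has the triangular decomposition $U=U^-\otimes\mathbb K[T_Q]\otimes U^+$ [PHR], where $U^+$ and $U^-$ are generated by the $e_i$ and the $f_i$. Adjoining the rest of $T$ gives $U\subseteq\breve U=U^-\otimes\mathbb K[T]\otimes U^+$. Let $\pi=\varepsilon\otimes\mathrm{id}\otimes\varepsilon$ be the projection onto $\mathbb K[T]$. The *Harish-Chandra map* $\xi$ is the restriction of $\pi$ to the centre, followed by the automorphism $g\mapsto g(-\rho)g$.

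Put
$$t_\mu=\omega'_\mu\omega_{-\mu},\qquad c_\kappa=\omega'_\kappa\omega_\kappa.$$
Write $\mathbb K[t_\Lambda]$, $\mathbb K[t_Q]$ and $\mathbb K[c_N]$ for the corresponding group algebras. The first two are called $\breve U^0_\flat$ and $U^0_\flat$ in [HW], and $W$ acts on them by $wt_\mu=t_{w\mu}$. For $\lambda\in\Lambda^+$, let $\chi_\lambda\in\mathbb K[t_\Lambda]^W$ be the character of the simple $\mathfrak g$-module of highest weight $\lambda$, with $t_\mu$ in place of $e^\mu$.

**Theorem.**

**(a)** *For $\lambda\in\Lambda^+$, the set $t_\lambda+\operatorname{ad}(\ker\varepsilon)t_\lambda$ contains a unique central element $t_\lambda^\natural$. The element*
$$z_\lambda=\chi_\lambda(\rho)\,t_\lambda^\natural$$
*satisfies $\xi(z_\lambda)=\chi_\lambda$.*

**(b)** *The map $\xi$ is an algebra isomorphism $Z(\breve U)\to\mathbb K[c_N]\otimes\mathbb K[t_\Lambda]^W$. The $z_{\varpi_i}$ are algebraically independent, and*
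$$Z(\breve U)=\mathbb K[c_N]\otimes\mathbb K[z_{\varpi_1},\dots,z_{\varpi_n}].$$

**(c)** *We have $Z(U)=U\cap Z(\breve U)$. It has as a basis the $c_\kappa z_\lambda$ with $\kappa\in N$, $\lambda\in\Lambda^+$ and $\kappa+\lambda,\ \kappa-\lambda\in Q$.*

**(d)** *If $n$ is even, then $N=0$. If $n$ is odd, then $N=\mathbb Z\,v^*/\ell$, where $v^*\in Q$ is listed in Step 5. Here $\ell=2$, except that $\ell=4$ in type $D_n$.*

Thus, for even $n$, the map $\xi$ gives isomorphisms
$$Z(U)\cong(U^0_\flat)^W,\qquad Z(\breve U)=\mathbb K[z_{\varpi_1},\dots,z_{\varpi_n}]\cong(\breve U^0_\flat)^W.$$
For odd $n$, put $z_*=c_{v^*}$. Then $\xi$ is injective, $\xi(Z(U))\supseteq\mathbb K[z_*^{\pm1}]\otimes(U^0_\flat)^W$, and
$$Z(\breve U)=\mathbb K[z_*^{\pm1/\ell}]\otimes\mathbb K[z_{\varpi_1},\dots,z_{\varpi_n}].\tag{1}$$
These statements, with only "$\supseteq$" in (1), are the main theorem of [HW]. The elements called $z_\lambda$ there also have image $\chi_\lambda$, so they equal ours. Part (a) is a uniform expression for them, and takes the place of the dual-basis expansion in [HW].

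## 2. Earlier work and what is new

The one-parameter theorem is due to Rosso [R], Tanisaki [T] and Joseph–Letzter [JL]. For two parameters, Benkart–Kang–Lee [BKL] treated type $A$, Hu–Shi [HS] type $B$ in even rank, and Gan type $G_2$ (see [HW]). Hu and Wang [HW] treated all types. They construct central elements by representing quantum traces through the Rosso form. That method is also used for related algebras in [FX] and [CHW].

Batra and Yamane [BY] describe the Harish-Chandra image for a much larger class of quantum doubles, using Shapovalov determinants. According to the introduction of [CHW], equality in (1) was proved by Xia, for a modified presentation. I have not seen Xia's proof, and I claim no priority for the description of the centre.

**The contribution of this paper is the proof.** It makes two simplifications.

1. Central elements and their exact images come from averaging $t_\lambda$ and taking one trace. This removes the Hopf pairing and its nondegeneracy, the Rosso form with its invariance and nondegeneracy, and the realization of matrix coefficients.
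2. We work with homogeneous elements for a grading under which ordinary weights separate elements of $\mathbb K[T]$. This removes the auxiliary two-weight characters of [HW] and the separate treatment of $U$ and $\breve U$. The parity of $n$ enters only in computing $N$.

Several ingredients have precedents. Finding central elements in the finite-dimensional adjoint module generated by a group-like element is an idea of Joseph and Letzter [JL]. The symmetry (6) below is a classical consequence of Weyl's formula, familiar from the Hopf link invariant. Steps 2 and 3 adapt the usual highest-weight arguments, as in [BKL, CHW]. Related gradings appear in [HP, FX].

## 3. Preliminaries

The theorem is unaffected by extending the field. We therefore assume that $\mathbb K$ contains a compatible system of rational powers of $r$ and $s$.

### Modules

A *weight module* is a $\breve U$-module $V=\bigoplus_{\nu\in\Lambda}V_\nu$ in which each $g\in T$ acts on $V_\nu$ by $g(\nu)$. Examples are $\breve U$ under $\operatorname{ad}$, and the Verma modules $M(\lambda)=U^-v_\lambda$, which are free over $U^-$. We use three textbook facts.

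- **(M1)** If $\lambda\in\Lambda$ and $\lambda_i\ge0$, then $f_i^{\lambda_i+1}v_\lambda\in M(\lambda)$ is nonzero and is killed by all $e_j$.
- **(M2)** For $\lambda\in\Lambda^+$, the module $L(\lambda)=M(\lambda)/\sum_iU^-f_i^{\lambda_i+1}v_\lambda$ is simple, and $\sum_\mu\dim L(\lambda)_\mu\,t_\mu=\chi_\lambda$. In particular, $U^-/\sum_iU^-f_i^k$ is finite-dimensional for every $k\geq1$. So is $U^+/\sum_iU^+e_i^k$.
- **(M3)** Finite-dimensional weight modules are semisimple.

For $U_q(\mathfrak g)$ with $q$ transcendental over $\mathbb Q$, these are [J, 5.6, 5.9, 5.15, 5.17]. They are proved there by direct calculation and specialization to $q=1$, before the pairing or the centre is studied. They pass to $\breve U$ by rescaling operators, as in [HP]. The Appendix gives the rescaling.

Since $t_\mu(\nu)=p^{(\nu,\mu)}$, an element commuting with all $t_{\alpha_i}$ has weight zero, and so commutes with $T$. Hence $Z(U)=U\cap Z(\breve U)$.

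It also follows that a central $z$ satisfies $z\equiv\pi(z)$ modulo the left ideal $\sum_i\breve Ue_i$. For central $z,z'$ we get $zz'\equiv z\pi(z')=\pi(z')z\equiv\pi(z')\pi(z)$, so $\xi$ is an algebra homomorphism. Moreover,
$$z\text{ acts by }\xi(z)(\nu+\rho)\text{ on every highest-weight module of highest weight }\nu.\tag{2}$$

### The grading

Let $G=T/\{t_\beta:\beta\in Q\}$. Give $g\in T$ its class in $G$ as its degree, give $e_i$ the degree of $\omega_i$, and give $f_i$ the trivial degree. Since $\omega_i'=\omega_it_{\alpha_i}$, this defines a $G$-grading of $\breve U$. *Homogeneous* will always refer to this grading. As $G$ is abelian, the centre is spanned by homogeneous elements. The map $\xi$ preserves degrees.

Every element of $T$ is uniquely of the form $g_{\kappa,\mu}=\omega'_{\kappa+\mu}\omega_{\kappa-\mu}$, with $\kappa,\mu\in\frac12\Lambda$ and $\kappa+\mu\in\Lambda$. A homogeneous $h\in\mathbb K[T]$ is a sum $\sum_\mu a_\mu g_{\kappa,\mu}$ in which $\kappa$ is fixed and $\mu$ runs through one coset of $Q$. The definitions give
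$$h(\nu)=(rs)^{\{\nu,\kappa\}}\sum_\mu a_\mu\,p^{(\nu,\mu)}.\tag{3}$$

**Lemma.** *A homogeneous $h\in\mathbb K[T]$ that vanishes on a translate of $\Lambda^+$ is zero.*

*Proof.* The functions $\nu\mapsto p^{(\nu,\mu)}$ are distinct characters of the monoid $\Lambda^+$, so they are linearly independent. Translating $\nu$ multiplies each by a nonzero constant. Now use (3). ∎

## 4. Proof of the theorem

### Step 1. Averaging: proof of (a)

The adjoint action is given by
$$\operatorname{ad}(g)u=gug^{-1},\qquad\operatorname{ad}(e_i)u=e_iu-\omega_iu\omega_i^{-1}e_i,\qquad \operatorname{ad}(f_i)u=(f_iu-uf_i)\omega_i'^{-1}.\tag{4}$$
Hence $u$ is central if and only if $\operatorname{ad}(I)u=0$, where $I=\ker\varepsilon$. Fix $\lambda\in\Lambda^+$ and put $V=\operatorname{ad}(\breve U)t_\lambda$.

*The module $V$ is finite-dimensional.* Put $p_i=p^{d_i}$ and $\bar f_i=f_i\omega_i'^{-1}$. We have $t_\lambda(\alpha_i)=p_i^{\lambda_i}$, $\omega_i(\alpha_i)=p_i^{-1}$ and $\omega'_i(\alpha_i)=p_i$. So (4) gives
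$$\operatorname{ad}(e_i)(e_i^kt_\lambda)=(1-p_i^{\lambda_i-k})\,e_i^{k+1}t_\lambda,\qquad \operatorname{ad}(f_i)(t_\lambda\bar f_i^{\,k})=(p_i^{\lambda_i-k}-1)\,t_\lambda\bar f_i^{\,k+1}.$$
Thus $\operatorname{ad}(e_i)^{\lambda_i+1}$ and $\operatorname{ad}(f_i)^{\lambda_i+1}$ kill $t_\lambda$. By (M2), the $T$-stable space $\operatorname{ad}(U^+)t_\lambda$ is finite-dimensional. It is killed by a power of each $\operatorname{ad}(f_i)$, because $f_i^{k+1}e_j\in\breve Uf_i^k$ for all $k$. By (M2) again, $V=\operatorname{ad}(U^-)\operatorname{ad}(U^+)t_\lambda$ is finite-dimensional.

*The average.* By (M3), $V$ is the direct sum of its trivial part $V\cap Z(\breve U)$ and the sum of its nontrivial simple submodules. The latter is $\operatorname{ad}(I)V=\operatorname{ad}(I)t_\lambda$. This proves that $t_\lambda^\natural$ exists and is unique.

By (4), $\operatorname{ad}(e_i)$ and $\operatorname{ad}(f_i)$ shift degrees by mutually inverse elements of $G$. So every weight-zero element of $V$, and in particular $t_\lambda^\natural$, is homogeneous of the degree of $t_\lambda$. The element $\chi_\lambda$ has this degree too.

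*The trace.* For $\nu\in\Lambda^+$, put $\tau(u)=\operatorname{tr}_{L(\nu)}(ut_\rho)$. We have $t_\rho x=S^2(x)t_\rho$, as one checks on generators. Hence
$$\tau(\operatorname{ad}(x)u)=\sum\operatorname{tr}\big(uS(x_{(2)})t_\rho x_{(1)}\big)=\sum\operatorname{tr}\big(uS(x_{(2)})S^2(x_{(1)})t_\rho\big)=\varepsilon(x)\tau(u).$$
Therefore $\tau(t_\lambda^\natural)=\tau(t_\lambda)$. By (2) and (M2), this says
$$\xi(t_\lambda^\natural)(\nu+\rho)\cdot\chi_\nu(\rho)=\chi_\nu(\lambda+\rho).\tag{5}$$

Put $D(a,b)=\sum_{w\in W}\det(w)\,p^{(wa,b)}$, which is symmetric in $a$ and $b$. It is nonzero for $a,b\in\rho+\Lambda^+$, since only $w=1$ gives the largest exponent. For such $b$, Weyl's character formula reads $\chi_\nu(b)=D(\nu+\rho,b)/D(\rho,b)$. Hence
$$\frac{\chi_\nu(\lambda+\rho)}{\chi_\nu(\rho)}=\frac{D(\nu+\rho,\lambda+\rho)\,D(\rho,\rho)}{D(\nu+\rho,\rho)\,D(\lambda+\rho,\rho)}=\frac{\chi_\lambda(\nu+\rho)}{\chi_\lambda(\rho)}.\tag{6}$$
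By (5) and (6), the homogeneous element $\xi(z_\lambda)-\chi_\lambda$ vanishes on $\rho+\Lambda^+$. By the Lemma it is zero.

### Step 2. Injectivity

It suffices to show that $\pi(z)\ne0$ for every nonzero homogeneous central $z$. Write $z=\sum_bu_bx_b$, where the $x_b$ are linearly independent weight vectors in $U^+$ and $0\neq u_b\in U^-\mathbb K[T]$. Let $x_1$ have weight $\beta$ of least height. If $\pi(z)=0$, then $\beta\ne0$.

Fix $i$. The relations give $e_iu_b=u_b'+u_b''e_i$ with $u_b',u_b''\in U^-\mathbb K[T]$. So
$$0=[e_i,z]=\sum_bu_b'x_b+\sum_b(u_b''e_ix_b-u_bx_be_i).$$
In the second sum, all $U^+$-factors have height greater than $\operatorname{ht}\beta$. Hence $u_1'=0$, that is, $e_iu_1\in\breve Ue_i$.

Thus, for every $\lambda\in\Lambda^+$, the vector $u_1v_\lambda\in L(\lambda)_{\lambda-\beta}$ is killed by all $e_i$. Since $L(\lambda)$ is simple, this vector is zero.

Write $u_1=\sum_ay_ah_a$, where $(y_a)$ is a basis of $U^-_{-\beta}$. The $h_a\in\mathbb K[T]$ are homogeneous because $z$ is. If all $\lambda_i\ge\operatorname{ht}\beta$, the vectors $y_av_\lambda$ are linearly independent in $L(\lambda)$ by (M2), so $h_a(\lambda)=0$. The Lemma gives $h_a=0$ for all $a$. This contradicts $u_1\ne0$.

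### Step 3. The image

Let $z\neq0$ be homogeneous and central, and write $h=\xi(z)$ as in (3). Let $\nu\in\Lambda$. If $\nu_i>0$, then by (M1) the module $M(\nu-\rho)$ contains a highest-weight vector of weight $\sigma_i\nu-\rho$. So $h(\sigma_i\nu)=h(\nu)$ by (2). The same identity holds for $\nu_i<0$ by symmetry, and trivially for $\nu_i=0$. Thus
$$\sum_\mu a_\mu(rs)^{\{\sigma_i\nu,\kappa\}}p^{(\nu,\sigma_i\mu)}=\sum_\mu a_\mu(rs)^{\{\nu,\kappa\}}p^{(\nu,\mu)}\qquad(\nu\in\Lambda).$$
Distinct characters of $\Lambda$ are linearly independent, and $rs$ and $p$ are multiplicatively independent. Therefore, for all $i,\nu,\mu$,
$$\{\sigma_i\nu,\kappa\}=\{\nu,\kappa\},\qquad a_{\sigma_i\mu}=a_\mu .$$

The first identity, with $\nu=\varpi_i$, gives $\{\alpha_i,\kappa\}=0$. If $a_\mu\ne0$, the second shows that $\mu$ and $\sigma_i\mu$ lie in the same coset of $Q$, so $\mu_i\in\mathbb Z$. Hence $\mu\in\Lambda$. Since $\kappa+\mu\in\Lambda$, we get $\kappa\in\Lambda$, and so $\kappa\in N$. Consequently
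$$h=c_\kappa\sum_\mu a_\mu t_\mu\in\mathbb K[c_N]\otimes\mathbb K[t_\Lambda]^W.$$

### Step 4. Proof of (b) and (c)

For $\kappa\in N$, formula (3) gives $c_\kappa(\nu)=1$ for all $\nu$. So $c_\kappa$ is central and $\xi(c_\kappa)=c_\kappa$.

Classically, the $\chi_\lambda$ form a basis of $\mathbb K[t_\Lambda]^W$, and the $\chi_{\varpi_i}$ are algebraically independent generators of it [B, Ch. VI, §3.4]. Together with Steps 1–3, this proves (b). It also shows that the $c_\kappa z_\lambda$ form a basis of $Z(\breve U)$.

By the triangular decomposition, $U$ is the sum of the homogeneous components of $\breve U$ whose degrees lie in $T_Q/\{t_\beta:\beta\in Q\}$. The element $c_\kappa z_\lambda$ has the degree of $\omega'_{\kappa+\lambda}\omega_{\kappa-\lambda}$. This proves (c).

### Step 5. Proof of (d)

Join $i$ and $j$ when $\{\alpha_i,\alpha_j\}\ne0$. The resulting graph is the Dynkin graph, with an extra edge between $n-1$ and $n$ in type $D_n$.

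The radical of $\{\,,\}$ consists of the $v=\sum x_k\alpha_k$ with $\{\alpha_k,v\}=0$ for all $k$. Suppose $i$ is a leaf with neighbour $j$. Equation $i$ says that $x_j=0$, and equation $j$ determines $x_i$. The other equations are those of the graph with $i$ and $j$ deleted. So this deletion preserves the dimension of the radical.

- A path reduces to the empty graph or to one vertex.
- The graph of $D_n$ reduces to the empty graph or to a triangle. A nonzero alternating form in dimension three has a one-dimensional radical.
- In $E_n$, deleting the shortest arm and the branch vertex leaves paths with $2$ and $n-4$ vertices.

So the radical has dimension $0$ for even $n$ and dimension $1$ for odd $n$. For odd $n$, substitution shows that it contains the following vector $v^*$.

| Type | $v^*$ | $v^*/\ell$ |
|---|---|---|
| $A_n,\ B_n$ | $\alpha_1+\alpha_3+\dots+\alpha_n$ | $\varpi_1-\varpi_2+\dots+\varpi_n$ |
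| $C_n$ | $2(\alpha_1+\alpha_3+\dots+\alpha_{n-2})+\alpha_n$ | $2(\varpi_1-\varpi_2+\dots-\varpi_{n-1})+\varpi_n$ |
| $D_n$ | $2(\alpha_1+\alpha_3+\dots+\alpha_{n-2})-\alpha_{n-1}+\alpha_n$ | $\varpi_1-\varpi_2+\dots-\varpi_{n-1}$ |
| $E_7$ | $\alpha_1+\alpha_3+\alpha_5$ | $\varpi_1-\varpi_2+\varpi_3-\varpi_4+\varpi_5$ |

Here the edges of $E_7$ are $12,23,34,45,46,67$. (In type $D_n$, the arXiv version of [HW] prints the last two coordinates of $v^*$ interchanged. Its expansion in fundamental weights agrees with ours.)

The last column shows that $v^*/\ell$ is a primitive vector of $\Lambda$, so it generates $N$. This completes the proof of the theorem. ∎

**Example.** For $\mathfrak{sl}_2$, with $t=t_\varpi$, one finds $t^\natural=t-\frac{rs}{r+s}\operatorname{ad}(fe)\,t$. Hence
$$z_\varpi=(rs)^{-1/2}c_\varpi^{-1}\big((r-s)^2fe+r\omega+s\omega'\big),$$
in agreement with [HW].

## Appendix. The rescaling behind (M1)–(M3)

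Put $q=(r/s)^{1/2}$ and $\theta(\nu,\beta)=(rs)^{-\{\nu,\beta\}/4}$. By (3),
$$\omega_i(\nu)=\theta(\nu,\alpha_i)^{-2}q^{(\nu,\alpha_i)},\qquad\omega_i'(\nu)=\theta(\nu,\alpha_i)^{-2}q^{-(\nu,\alpha_i)}.$$

Let $V$ be a $\Lambda$-graded space on which $T$ acts by the weights, and let $e_i,f_i$ be any operators on $V$ of weights $\alpha_i,-\alpha_i$. Let $x$ be a polynomial in the $e_i$ of weight $\beta$, and $y$ a polynomial in the $f_i$ of weight $-\beta$. Define $\tilde x=\theta(\nu,\beta)x$ and $\tilde y=\theta(\nu,\beta)y$ on $V_\nu$. Since $\theta$ is bimultiplicative and alternating, on $V_\nu$ we have
$$\begin{aligned}
[\tilde e_i,\tilde f_j]&=\theta(\nu,\alpha_i+\alpha_j)\,\theta(\alpha_i,\alpha_j)\,[e_i,f_j],\\
\tilde e_i\tilde x-q^{(\beta,\alpha_i)}\tilde x\tilde e_i&=\theta(\beta,\alpha_i)\,(\operatorname{ad}(e_i)x)^\sim,\\
\tilde y\tilde f_i-q^{-(\beta,\alpha_i)}\tilde f_i\tilde y&=\theta(\beta,\alpha_i)\,(\operatorname{ad}_r(f_i)y)^\sim.
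\end{aligned}$$
Iterating the last two left-hand sides gives the usual quantum Serre expressions. Also $r^{d_i}-s^{d_i}=(rs)^{d_i/2}(q^{d_i}-q^{-d_i})$. So $e_i,f_i$ satisfy the relations of $\breve U$ if and only if
$$E_i=\tilde e_i,\qquad F_i=(rs)^{d_i/2}\tilde f_i,\qquad K_i|_{V_\nu}=q^{(\nu,\alpha_i)}$$
satisfy those of $U_q(\mathfrak g)$.

This identifies weight modules for $\breve U$ with type 1 weight modules for $U_q(\mathfrak g)$. It leaves weight spaces, submodules and homomorphisms unchanged, and it multiplies each monomial in the generators by a nonzero scalar on each weight space. Verma modules correspond by their universal property. Hence (M1)–(M3) follow from the cited statements in [J]. For the assertion about $U^+$ in (M2), use lowest-weight modules and the automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ of $U_q(\mathfrak g)$.
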